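# A short proof of Abe's theorem on Jacquet modules of spherical principal series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abe described the Jacquet module of a principal series generated by the trivial $K$-type. He found generators satisfying triangular relations, a filtration by generalized Verma modules, and a condition under which the filtration splits. We deduce all three from a dimension count and a grading modulo $2$. The only results used, beyond basic structure theory, are the Poincaré–Birkhoff–Witt theorem, the Harish-Chandra isomorphism and Chevalley's theorem on invariants. Regular and singular parameters are treated together.

## 1. The theorem

### Notation

Let $\mathfrak g=\mathfrak k\oplus\mathfrak a\oplus\mathfrak n$ be the complexified Iwasawa decomposition of a real semisimple Lie algebra with Cartan involution $\theta$. Let $\mathfrak m$ be the centralizer of $\mathfrak a$ in $\mathfrak k$, and put $\bar{\mathfrak p}=\mathfrak m\oplus\mathfrak a\oplus\theta\mathfrak n$.

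Let $\Sigma^+$ be the set of restricted roots in $\mathfrak n$, and $\rho$ their half-sum with multiplicities. Write $\mathfrak g^\alpha$ for the $\mathfrak a$-weight spaces of $\mathfrak g$, so that $\mathfrak g^0=\mathfrak m\oplus\mathfrak a$. Let $W$ be the little Weyl group and $r=|W|$. Put
$$\mathcal P=\mathbb Z\Sigma^+,\qquad \mathcal P^+=\mathbb Z_{\ge0}\Sigma^+ .$$
Expanding in simple roots shows that $\mathcal P^+\cap2\mathcal P=2\mathcal P^+$.

Identify $S=U(\mathfrak a)$ with the polynomial functions on $\mathfrak a^*$. Let $\pi:U(\mathfrak g)\to S$ be the projection along $\mathfrak nU(\mathfrak g)+U(\mathfrak g)\mathfrak k$. For $\lambda\in\mathfrak a^*$ and $z\in U(\mathfrak g)^{\mathfrak k}$, put $\chi_\lambda(z)=\pi(z)(\rho+\lambda)$. As in [A1], the principal series generated by the trivial $K$-type is defined by
$$U(\lambda)=U(\mathfrak g)\big/\bigl(U(\mathfrak g)\mathfrak k+U(\mathfrak g)\ker\chi_\lambda\bigr).$$

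For a $\mathfrak g$-module $V$, put $\widehat V=\varprojlim_k V/\mathfrak n^kV$. This is again a $\mathfrak g$-module: if $(\operatorname{ad}\mathfrak n)^{d+1}\mathfrak g=0$, then $\mathfrak g\,\mathfrak n^{k+d}V\subset\mathfrak n^kV$. The *Jacquet module* $J(V)$ is the submodule of $\mathfrak a$-finite vectors in $\widehat V$ (see [Ca], [A1]).

Regard each element of $\mathfrak a^*$ as a character of $\bar{\mathfrak p}$ vanishing on $\mathfrak m\oplus\theta\mathfrak n$. The *generalized Verma module*
$$M(\nu)=U(\mathfrak g)\otimes_{U(\bar{\mathfrak p})}\mathbb C_{\rho+\nu}$$
is free over $U(\mathfrak n)$ on the generator $1\otimes1$.

### Statement

Fix any $\lambda\in\mathfrak a^*$. Enumerate $W=\{w_1,\dots,w_r\}$ so that
$$w_i\lambda-w_j\lambda\in2\mathcal P^+\setminus\{0\}\quad\Longrightarrow\quad i<j. \tag{1}$$
Abe's enumeration, by lexicographically decreasing $\operatorname{Re}w_i\lambda$, has this property. Put
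$$\mu_i=\rho+w_i\lambda,\qquad \mathcal W(i)=\{\,j>i:\ \mu_i-\mu_j\in2\mathcal P^+\}.$$

**Theorem.** *The module $J(U(\lambda))$ is free over $U(\mathfrak n)$, and has a basis $v_1,\dots,v_r$ with the following properties.*

**(a)** *For all $i$ and all $X\in\bar{\mathfrak p}$,*
$$(X-\mu_i(X))\,v_i\in\sum_{j\in\mathcal W(i)}U(\mathfrak n)v_j .$$

**(b)** *The spaces $F_i=\bigoplus_{j\ge i}U(\mathfrak n)v_j$ form a filtration $J(U(\lambda))=F_1\supset\dots\supset F_{r+1}=0$ by $\mathfrak g$-submodules, and $F_i/F_{i+1}\cong M(w_i\lambda)$.*

**(c)** *The module $J(U(\lambda))$ is the direct sum of the $\mathfrak g$-submodules $\bigoplus_{i:\,w_i\lambda\in c}U(\mathfrak n)v_i$, for $c\in\mathfrak a^*/2\mathcal P$. If $w\lambda-\lambda\notin2\mathcal P$ for all $w\ne e$, then*
$$J(U(\lambda))\cong\bigoplus_{w\in W}M(w\lambda).$$

This contains both main theorems of [A1], whose arXiv numbering we follow. Part (a), for regular $\lambda$, gives Theorem 1.1 there. Part (b) and the last assertion of (c) are Theorem 1.2.

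Two conventions need comment. The index set printed in Theorem 1.1 of [A1] includes the generator on the left side of the relation. We exclude it, which gives the stronger statement needed for the filtration. Also, the $\rho$-shift in the definition of $\chi_\lambda$ is printed there with the opposite sign. Our sign is the one that gives $W$-invariance and the weights $\rho+w\lambda$ of Abe's theorems.

### Earlier proofs

Collingwood [Co] obtained the filtration for split groups and irreducible $U(\lambda)$. Abe [A1] proved the general case by the methods in the table below.

Two later approaches cover a wider class of induced representations, using dual forms of the Jacquet module. Abe [A2] describes the quotients of the Bruhat filtration by twisting functors, using distributions on real flag manifolds, automatic continuity and analytic continuation. In the split case, Yom Din [Y] obtains a filtration by twisted Verma modules using equivariant $D$-modules and localization. We do not reprove those more general results.

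### What is new

The contribution is a short algebraic proof of the full theorem, which to my knowledge has not appeared before. It uses none of the analysis or geometry of [A2] and [Y], and it replaces each of the substantial steps of [A1].

| Task | In [A1] | Here |
|---|---|---|
| Construct the $v_i$ | A Kashiwara–Oshima type normal form over a completed enveloping algebra, with Artin–Rees theory | Lift generalized weight vectors |
| Obtain the lattice $2\mathcal P$ | Finiteness and base change over the even subalgebra of $U(\mathfrak n)$ | Observe that $\mathfrak k$ is graded modulo $2\mathcal P$ |
| Identify $F_i/F_{i+1}$ | Kostant's cyclicity theorem, the principal series character formula, and the Osborne conjecture proved in [HS] | Count dimensions |
| Treat singular $\lambda$ | Translation functors | No separate case |

The proof also gives three small refinements of the statements in [A1]. The relations (a) hold for singular $\lambda$, their coefficients lie in $U(\mathfrak n)$, and the decomposition by cosets in (c) holds for every $\lambda$.

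The individual ideas have classical sources. Lemma 1 is a truncated form of the known freeness of $U(\lambda)$ over $U(\mathfrak n)$; compare [W2, Ch. 11]. The grading in Lemma 2 is the Lie algebra counterpart of the finite group action in [A1, Lemma 3.6]. Lemma 3 is a standard observation about Jacquet modules; compare [GW, Lemma 2.2] and [W1, Ch. 4]. The link between $U(\mathfrak n)$-freeness and Verma filtrations is familiar from category $\mathcal O$ [BGG]. Everything we need of these ideas is proved below.

## 2. The proof

Put
$$D=\{p\in S:\ p(\rho+w\nu)=p(\rho+\nu)\ \text{ for all } w\in W,\ \nu\in\mathfrak a^*\}.$$
Besides the Poincaré–Birkhoff–Witt theorem (PBW), we use two textbook results.

* **Harish-Chandra** ([He, Ch. II, §5], [W1, §3.6]). The map $\pi$ restricts to an algebra homomorphism from $U(\mathfrak g)^{\mathfrak k}$ onto $D$, with kernel $U(\mathfrak g)^{\mathfrak k}\cap U(\mathfrak g)\mathfrak k$.
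* **Chevalley** ([Ch], with the origin moved to $\rho$). The algebra $S$ is a free $D$-module of rank $r$.

These facts also underlie the computation of $U(\lambda)/\mathfrak nU(\lambda)$ in [A1].

From now on, write
$$V=U(\lambda),\quad J=J(V),\quad R=U(\mathfrak n),\quad V_k=V/\mathfrak n^kV,\quad R_k=R/\mathfrak n^kR .$$
A superscript $\mu\in\mathfrak a^*$ denotes a generalized $\mathfrak a$-weight space. Thus $J=\bigoplus_\mu J^\mu$ and $\mathfrak g^\alpha J^\mu\subset J^{\mu+\alpha}$.

Under the adjoint action, $R=\bigoplus_{\beta\in\mathcal P^+}R^\beta$ with $R^0=\mathbb C$. The two-sided ideal $\mathfrak n^kR$ has finite codimension, and its weights are sums of at least $k$ positive roots. In particular $\bigcap_k\mathfrak n^kR=0$.

### Three lemmas

**Lemma 1 (counting).** *We have $\dim V_k=r\dim R_k$ for all $k\ge1$. The $\mathfrak a$-module $V_1$ is generated by the class of $1$, and its weights, with multiplicity, are $\mu_1,\dots,\mu_r$. Moreover $\mathfrak mV_1=0$.*

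*Proof.* Let $Y=U(\mathfrak g)/U(\mathfrak g)\mathfrak k$. Right multiplication by $U(\mathfrak g)^{\mathfrak k}$ is well defined on $Y$ and commutes with $\mathfrak g$. By Harish-Chandra's theorem it makes $Y$ a $D$-module, and
$$V=Y/Y\mathfrak d,\qquad\text{where }\ \mathfrak d=\{p\in D:p(\rho+\lambda)=0\}.$$
The map $\pi$ identifies $Y/\mathfrak nY$ with $S$. An element $z\in U(\mathfrak g)^{\mathfrak k}$ acts $S$-linearly on this quotient and sends $1$ to $\pi(z)$. So $D$ acts on it by ordinary multiplication.

By PBW, $Y\cong R\otimes S$ is free over $R$. Hence $f\otimes y\mapsto fy$ gives isomorphisms
$$(\mathfrak n^jR/\mathfrak n^{j+1}R)\otimes_{\mathbb C}(Y/\mathfrak nY)\ \xrightarrow{\ \sim\ }\ \mathfrak n^jY/\mathfrak n^{j+1}Y .$$
They are $D$-linear, because $D$ commutes with $R$. By Chevalley's theorem, $Y/\mathfrak n^kY$ is therefore a successive extension of free $D$-modules. So it is free, of rank $r\dim R_k$. Reducing modulo $\mathfrak d$ gives the dimension formula.

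In particular $V_1=S/S\mathfrak d$ has dimension $r$. Its weights are the common zeros of $\mathfrak d$. These form the set $\rho+W\lambda$, since the invariants of a finite group separate its orbits. The action of $W$ centered at $\rho$ preserves $S\mathfrak d$ and permutes the generalized weight spaces transitively. Each therefore has dimension $r/|W\lambda|$, which is the number of times its weight occurs among the $\mu_i$.

Finally, $\mathfrak m$ commutes with $S$ and kills the class of $1$, so it kills $V_1$. ∎

Reduce the $\operatorname{ad}\mathfrak a$-weight grading of $U(\mathfrak g)$ modulo $2\mathcal P$. This gives a grading by the finite group $\mathcal P/2\mathcal P$. We call the degree the *parity*, and call elements of parity $0$ *even*.

**Lemma 2 (parity).** *The parity grading descends to $V$, and $V_1$ is even.*

*Proof.* The algebra $\mathfrak k$ is spanned by $\mathfrak m$ and the elements $E+\theta E$ with $E\in\mathfrak g^\alpha$, $\alpha\in\Sigma^+$. These are homogeneous, because $\alpha\equiv-\alpha\pmod{2\mathcal P}$. Hence $U(\mathfrak g)\mathfrak k$, $U(\mathfrak g)^{\mathfrak k}$ and $\ker\pi$ are graded subspaces.

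Since $U(\mathfrak g)=S\oplus\ker\pi$ and $S$ is even, $\pi$ kills every component of nonzero parity. So $\ker\chi_\lambda$ is graded, and so is the left ideal defining $V$. The space $V_1$ is even because it is the image of $S$. ∎

It follows that each $V_k$ is graded. As $\mathcal P/2\mathcal P$ is finite, $\widehat V$ is a graded $\mathfrak g$-module. As $\mathfrak a$ is even, each $J^\mu$ is a graded subspace.

**Lemma 3 (lifting).** *For each $\mu\in\mathfrak a^*$, the projection $J^\mu\to V_k^\mu$ is surjective for all $k$ and bijective for large $k$.*

*Proof.* The $V_k$ are finite-dimensional, so the maps $V_{k+1}^\mu\to V_k^\mu$ are surjective. The kernel of $V_{k+1}\to V_k$ is a quotient of the $\mathfrak a$-module $\mathfrak n^{\otimes k}\otimes V_1$. Each of its weights is some $\mu_i$ plus a sum of $k$ positive roots, and so differs from $\mu$ when $k$ is large.

Thus $V_{k+1}^\mu\to V_k^\mu$ is bijective for large $k$. Consequently $\varprojlim_kV_k^\mu$ is finite-dimensional and lies in $J^\mu$. It equals $J^\mu$, because $J^\mu$ projects into every $V_k^\mu$. ∎

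### The basis

Triangularize the action of $\mathfrak a$ on each generalized weight space of $V_1$. By Lemma 1, this gives a basis $\bar v_1,\dots,\bar v_r$ with $\bar v_i\in V_1^{\mu_i}$ and
$$(X-\mu_i(X))\,\bar v_i\in\sum_{j>i}\mathbb C\,\bar v_j\qquad(X\in\mathfrak m\oplus\mathfrak a). \tag{2}$$
By Lemma 3, lift $\bar v_i$ to $v_i\in J^{\mu_i}$. By Lemma 2, the even component of $v_i$ is also a lift, so we take $v_i$ even. We claim that these vectors form an $R$-basis of $J$.

Consider the maps
$$\varphi_k:R_k^{\oplus r}\to V_k,\qquad (f_j)\mapsto\text{the image of }\sum_jf_jv_j .$$
The image $N$ of $\varphi_k$ is an $R$-submodule with $V_k=N+\mathfrak nV_k$. Iterating gives $V_k=N+\mathfrak n^kV_k=N$. So $\varphi_k$ is surjective, and by the dimension formula of Lemma 1 it is bijective.

If $\sum_jf_jv_j=0$ with $f_j\in R$, injectivity of the $\varphi_k$ gives $f_j\in\bigcap_k\mathfrak n^kR=0$. So the $v_j$ are $R$-linearly independent.

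Since $R^\beta v_j\subset J^{\mu_j+\beta}$, surjectivity of $\varphi_k$ shows that the subspace $\sum_jR^{\mu-\mu_j}v_j$ of $J^\mu$ maps onto $V_k^\mu$. Taking $k$ large in Lemma 3, we obtain
$$J^\mu=\bigoplus_{j=1}^rR^{\mu-\mu_j}v_j\qquad\text{for every }\mu\in\mathfrak a^*. \tag{3}$$
This proves the claim.

### Proof of (a)

By linearity we may take $X\in\mathfrak g^{-\alpha}$ with $\alpha\in\Sigma^+\cup\{0\}$. The vector $(X-\mu_i(X))v_i$ has generalized weight $\mu_i-\alpha$ and parity $-\alpha$. By (3),
$$(X-\mu_i(X))\,v_i=\sum_jf_jv_j,\qquad f_j\in R^{\beta_j},\quad\beta_j=\mu_i-\mu_j-\alpha. \tag{4}$$

Suppose $f_j\neq0$. Then $\beta_j\in\mathcal P^+$, and $f_jv_j$ has parity $\beta_j$. The nonzero terms on the right of (4) are linearly independent, so comparing parities gives $\beta_j\equiv-\alpha\pmod{2\mathcal P}$. Therefore
$$\mu_i-\mu_j=\alpha+\beta_j\in\mathcal P^+\cap2\mathcal P=2\mathcal P^+ .$$
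If $\mu_i\ne\mu_j$, then $j>i$ by (1). If $\mu_i=\mu_j$, then $\alpha=\beta_j=0$ and $f_j$ is a nonzero scalar. Projecting (4) to $V_1$ and comparing with (2) again gives $j>i$. In both cases $j\in\mathcal W(i)$. ∎

### Proof of (b) and (c)

Let $T\subset\{1,\dots,r\}$ satisfy $\mathcal W(i)\subset T$ for all $i\in T$. Then $J_T=\bigoplus_{i\in T}Rv_i$ is a $\mathfrak g$-submodule. Indeed, the subspace $\{x\in J_T:\mathfrak gx\subset J_T\}$ contains each $v_i$ with $i\in T$, by (a). It is $\mathfrak n$-stable, since $XEx=EXx+[X,E]x$ for $X\in\mathfrak g$ and $E\in\mathfrak n$. So it is all of $J_T$.

Taking $T=\{i,\dots,r\}$ shows that $F_i$ is a submodule. The quotient $F_i/F_{i+1}$ is free over $R$ on the image of $v_i$, and $\bar{\mathfrak p}$ acts on that vector by $\mu_i$. The resulting homomorphism $M(w_i\lambda)\to F_i/F_{i+1}$ sends a free $R$-generator to a free $R$-generator, so it is an isomorphism. This proves (b).

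Taking $T=\{i:w_i\lambda\in c\}$ gives the first assertion of (c). For the second, suppose $w\lambda-\lambda\notin2\mathcal P$ for all $w\ne e$. Since $\mathcal P$ is $W$-stable,
$$w_i\lambda-w_j\lambda=w_j(w_j^{-1}w_i\lambda-\lambda)\notin2\mathcal P\qquad(i\ne j).$$
So every $\mathcal W(i)$ is empty, and each $Rv_i$ is a submodule isomorphic to $M(w_i\lambda)$. This completes the proof of the Theorem. ∎

## 3. Abe's formal series

Abe's Theorem 3.9 gives more detail about his generators and their relation to the class $u$ of $1$ in $U(\lambda)$. Our $v_i$ have these properties too. By construction they project to a basis of $V/\mathfrak nV$.

For $H\in\mathfrak a$, equation (4) and part (a) give $Hv_i=\sum_jQ(H)_{ij}v_j$, where $Q(H)_{ij}\in R^{\mu_i-\mu_j}$ depends linearly on $H$. Here $Q(H)_{ii}=\mu_i(H)$, and $Q(H)_{ij}=0$ unless $\mu_i-\mu_j\in2\mathcal P^+$.

Put $\widehat R=\varprojlim_kR_k$. Since the $\varphi_k$ are bijective, the $v_i$ form an $\widehat R$-basis of $\widehat V$. The proof of bijectivity used only that the $v_i$ lift a basis of $V_1$. So if $h_i\in S$ represents $\bar v_i$, the vectors $h_iu$ form another $\widehat R$-basis. The vectors $u$, $v_i$ and $h_iu$ are all even. Hence, in $\widehat V$,
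$$u=\sum_iA_iv_i,\qquad v_i=\sum_jb_{ij}h_j\,u,$$
with even $A_i,b_{ij}\in\widehat R$. These are Abe's identities $u=Av$ and $v=Bu$, with $B_i=\sum_jb_{ij}h_j$.
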